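# The Limits of Equivalence of Semidefinite Relaxation MIMO Detectors for Higher-Order QAM

Claude

*Autonomous unpublished manuscript*

**Abstract**

Three semidefinite relaxation (SDR) detectors for multi-input-multi-output (MIMO) channels are known to be equivalent for 16-QAM and 64-QAM: the polynomial-inspired SDR (PI-SDR), the bound-constrained SDR (BC-SDR), and the virtually-antipodal SDR (VA-SDR). The last two are equivalent for every $4^q$-QAM. This paper settles the relationship of PI-SDR to the other two for all remaining $4^q$-QAM sizes. The equivalence fails for every $q\ge4$, where PI-SDR collapses to box-constrained least squares. We then determine how far the relaxation order of PI-SDR must be raised to restore the equivalence. With $L$ positive amplitude levels, the least sufficient order is
$$L/\sqrt2-(2^{-11/6}+o(1))\,L^{1/3}(\log L)^{2/3},$$
and the collapse persists up to an order with the same two leading terms. For 256-, 1024- and 4096-QAM, the least sufficient orders are exactly 5, 10 and 21.

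## I. INTRODUCTION

Semidefinite relaxation (SDR) replaces maximum-likelihood (ML) MIMO detection by a tractable convex problem. For higher-order QAM this can be done in several ways. Wiesel *et al.* [2] encoded the 16-QAM alphabet by a polynomial equation, which gives PI-SDR. Sidiropoulos and Luo [3] kept only upper and lower bounds on the symbol energies, which gives BC-SDR. Mao *et al.* [4] expanded each symbol into antipodal bits, which gives VA-SDR.

Ma *et al.* [1] proved that VA-SDR and BC-SDR are equivalent for every $4^q$-QAM, and that PI-SDR is equivalent to both for 16-QAM and 64-QAM. A further comparison of SDR detectors appears in [5]. Liu *et al.* [6] related an enhanced SDR to one of the models of Mobasher *et al.* [8]. Jiang *et al.* [7] gave a general theorem on separable semidefinite constraints that recovers equivalences from [1] and [6]. We know of no earlier result that decides the status of PI-SDR beyond 64-QAM.

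The question reduces to finding a nonnegative univariate polynomial of small degree with prescribed values. Fawzi *et al.* [9] studied this *nonnegative interpolation degree* in connection with regular polygons, and gave a criterion for the smallest conceivable degree to suffice. Lee *et al.* [10] used related polynomials to bound sum-of-squares degrees on the Boolean cube up to constant factors. Henrion and Safey El Din [11] obtained convergence rates for a fixed univariate problem. Here the alphabet grows, and we need the degree with its sharp constants. Our starting point for this is Rakhmanov's constrained equilibrium measure [12], and the idea of discretizing such a measure to estimate polynomials on a grid [13].

We find that *the equivalence of the three SDRs ends at 64-QAM, and that restoring it requires a relaxation about $\sqrt2$ times the basic order.* Let $L$ be the number of positive amplitude levels. We prove the following.

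1. For every $4^q$-QAM with $q\ge4$, PI-SDR at its basic order $L/2$ equals the box relaxation and is strictly weaker than BC-SDR and VA-SDR.
2. As the order grows, PI-SDR passes from the box relaxation to BC-SDR near $L/\sqrt2-2^{-11/6}L^{1/3}(\log L)^{2/3}$. No order makes it tighter than BC-SDR.
3. Order $\lceil L/\sqrt2\rceil$ suffices for every $4^q$-QAM, and the exact orders are found up to 4096-QAM.

Sections II and III state the problem and review the relaxations. Section IV treats the basic order, which is the simplest case. Section V treats arbitrary orders, and Section VI computes the exact orders for the standard constellations.

## II. PROBLEM STATEMENT

We use the real-valued model $\mathbf y=\mathbf H\mathbf s+\mathbf n$, where $\mathbf n$ is white Gaussian noise and $\mathbf s\in\mathbb R^N$ has entries in $\{\pm1,\pm3,\dots,\pm(2L-1)\}$. The $4^q$-QAM constellation corresponds to $L=2^{q-1}$, but we allow any integer $L\ge2$. Put
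$$r_j=(2j-1)^2,\qquad p(u)=\prod_{j=1}^L(u-r_j)=\sum_{k=0}^Lp_ku^k .$$
ML detection is the problem
$$\min\ \|\mathbf y-\mathbf H\mathbf s\|^2\quad\text{s.t.}\quad p(s_i^2)=0,\quad i=1,\dots,N.\tag{1}$$
Each relaxation below minimizes
$$f(\mathbf S,\mathbf s)=\|\mathbf y-\mathbf H\mathbf s\|^2+\operatorname{tr}\big(\mathbf H^T\mathbf H(\mathbf S-\mathbf s\mathbf s^T)\big),\tag{2}$$
which is affine in $(\mathbf S,\mathbf s)$, over some convex set. As in [1], two relaxations are called *equivalent* if these sets coincide.

We write $d(\cdot)$ for the diagonal of a matrix, $x_+=\max\{x,0\}$, and $\log^+x=(\log x)_+$. Logarithms are natural, and all implied constants are absolute.

## III. REVIEW OF THE SDR DETECTORS

### A. BC-SDR, VA-SDR and the Box Relaxation

The feasible set of BC-SDR is
$$\mathcal F_{\rm BC}=\{(\mathbf S,\mathbf s)\mid \mathbf S\succeq\mathbf s\mathbf s^T,\ 1\le S_{ii}\le r_L\ \text{for all } i\}.$$
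By [1, Theorem 2], VA-SDR has this same feasible set for every $4^q$-QAM. Deleting the lower bounds gives the strictly larger set
$$\mathcal F_{\rm box}=\{(\mathbf S,\mathbf s)\mid \mathbf S\succeq\mathbf s\mathbf s^T,\ S_{ii}\le r_L\ \text{for all } i\}.$$
By (2), minimizing $f$ over $\mathcal F_{\rm box}$ amounts to the box-constrained least squares problem
$$\min\ \|\mathbf y-\mathbf H\mathbf s\|^2\quad\text{s.t.}\quad |s_i|\le 2L-1,\quad i=1,\dots,N.\tag{3}$$

### B. Polynomial-Inspired SDR

Let $t\ge L/2$ be an integer. Introduce vectors $\mathbf v_0=\mathbf 1$ and $\mathbf v_1,\dots,\mathbf v_{2t}\in\mathbb R^N$, where $\mathbf v_k$ stands for $(s_i^{2k})_i$. Let $\mathbf u=[\mathbf v_1^T\cdots\mathbf v_t^T]^T$, and let $\mathbf U$ be a symmetric matrix with $N\times N$ blocks $\mathbf U_{jk}$, $1\le j,k\le t$. *PI-SDR of order $t$* has the constraints
$$\begin{gathered}\mathbf S\succeq\mathbf s\mathbf s^T,\qquad \mathbf U\succeq\mathbf u\mathbf u^T,\qquad d(\mathbf S)=\mathbf v_1,\qquad d(\mathbf U_{jk})=\mathbf v_{j+k},\\ \sum_{k=0}^Lp_k\mathbf v_{j+k}=\mathbf 0,\qquad 0\le j\le 2t-L.\end{gathered}\tag{4}$$
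Let $\mathcal F_t$ be the set of pairs $(\mathbf S,\mathbf s)$ that extend to a solution of (4).

For even $L$ we call $t=L/2$ the *basic order*. The cases $(L,t)=(2,1)$ and $(4,2)$ are exactly the 16-QAM and 64-QAM PI-SDRs of [1], [2]. In both cases $\mathcal F_t=\mathcal F_{\rm BC}$, by [1, Theorem 1 and Corollary 2].

## IV. FAILURE OF THE EQUIVALENCE BEYOND 64-QAM

### A. Main Result and Implications

**Theorem 1** *For every even $L\ge8$, we have $\mathcal F_{L/2}=\mathcal F_{\rm box}$. Hence, for $4^q$-QAM with $q\ge2$, PI-SDR at the basic order is equivalent to BC-SDR and VA-SDR if and only if $q\le3$.*

**Corollary 1** *Let $q\ge4$, let $\mathbf H$ have full column rank, and let $\hat{\mathbf s}$ solve (3). The unique optimal pair of PI-SDR at the basic order is $(\hat{\mathbf s}\hat{\mathbf s}^T,\hat{\mathbf s})$. Its optimal value is strictly below that of BC-SDR if and only if $|\hat s_i|<1$ for some $i$.*

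Indeed, by (2) this pair is the unique minimizer of $f$ on $\mathcal F_{\rm box}$. The compact subset $\mathcal F_{\rm BC}$ attains the same value exactly when it contains this pair. Two remarks follow.

1. The gap occurs with positive probability at every SNR. It can also be large: for $\mathbf H=\mathbf I$ and $\mathbf y=\mathbf 0$, PI-SDR has value $0$, whereas BC-SDR and ML have value $N$.
2. Omitting linear constraints from (4) only enlarges the feasible set. The failure therefore does not depend on which of them an implementation retains.

### B. First Part of the Proof of Theorem 1: Reduction to One Variable

Call a linear functional $\varphi$ on polynomials of degree at most $2t$ *admissible of order $t$* if
$$\varphi(1)=1,\qquad \varphi(P^2)\ge0\ \ (\deg P\le t),\qquad \varphi(pQ)=0\ \ (\deg Q\le 2t-L).$$
Let $\mathcal D_t$ be the set of values $\varphi(u)$ taken by such functionals. A nonnegative univariate polynomial is a sum of squares, so we have the following principle.

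> (P) If $\sigma\ge0$ on $\mathbb R$, $\deg\sigma\le2t$, and $\sigma$ agrees with an affine function $l$ at $r_1,\dots,r_L$, then $\varphi(l)=\varphi(\sigma)\ge0$ for every admissible $\varphi$.

**Lemma 1** *We have $\mathcal F_t=\{(\mathbf S,\mathbf s)\mid\mathbf S\succeq\mathbf s\mathbf s^T,\ S_{ii}\in\mathcal D_t\text{ for all }i\}$. The set $\mathcal D_t$ is an interval, and*
$$[1,r_L]\subseteq\mathcal D_{t+1}\subseteq\mathcal D_t\subseteq(-\infty,r_L].$$

The proof is in Appendix A. Its first part extends the argument of [1, Lemma 2]. It follows that
$$\mathcal F_{\rm BC}\subseteq\mathcal F_{t+1}\subseteq\mathcal F_t\subseteq\mathcal F_{\rm box}.$$
Moreover, $\mathcal F_t=\mathcal F_{\rm BC}$ if and only if $\varphi(u)\ge1$ for every admissible $\varphi$. Likewise, $\mathcal F_t=\mathcal F_{\rm box}$ if and only if $\varphi(u)\le0$ for some admissible $\varphi$.

### C. Second Part of the Proof of Theorem 1: Construction of a Feasible Point

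**Lemma 2** *Let $u_0<u_1<\dots<u_m$ be such that the numbers $p(u_k)$ are nonzero and alternate in sign. Put*
$$\mu_k=\Big|p(u_k)\prod_{i\ne k}(u_k-u_i)\Big|^{-1}.$$
*Then $\varphi(P)=\sum_k\mu_kP(u_k)/\sum_k\mu_k$ is admissible of every order $t\le(L+m-1)/2$.*

*Proof:* The functional is the expectation under a probability measure, so only the third condition needs checking. By the sign assumption,
$$\sum_k\mu_kp(u_k)Q(u_k)=\pm\sum_k\frac{Q(u_k)}{\prod_{i\ne k}(u_k-u_i)} .$$
This is an $m$th divided difference, which vanishes when $\deg Q\le m-1$. ∎

We now substitute $u=4z^2$, so that the roots lie at half-integers $z$. The product formula for the cosine gives, for $|z|<L+\frac12$,
$$\frac{p(4z^2)}{p(0)}=E(z)\cos\pi z,\qquad E(z)=\prod_{j>L}\Big(1-\frac{z^2}{(j-\frac12)^2}\Big)^{-1}=\frac{\Gamma(L+\frac12+z)\,\Gamma(L+\frac12-z)}{\Gamma(L+\frac12)^2}.\tag{5}$$

**Lemma 3** *Let $x_1<\dots<x_m$ be integers in $[1,L-1]$ with $x_k\equiv k\pmod 2$, and put*
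$$R=\sum_{k=1}^m\frac{x_k^2}{E(x_k)\prod_{i\ne k}|1-x_k^2/x_i^2|}.$$
*If $R\le1/16$, then $\mathcal F_t=\mathcal F_{\rm box}$ for every order $t\le(L+m-1)/2$.*

*Proof:* Take $u_0\le0$ and $u_k=4x_k^2$ in Lemma 2. The signs alternate by (5). For $k\ge1$,
$$\frac{\mu_k}{\mu_0}=\frac{p(u_0)}{p(0)}\cdot\frac{\prod_{i\ne k}(1-u_0/u_i)}{E(x_k)\prod_{i\ne k}|1-x_k^2/x_i^2|},\tag{6}$$
where the products run over $i\ge1$. Choose $u_0=-1$. Then
$$\frac{p(-1)}{p(0)}\prod_{i\ne k}\Big(1+\frac1{u_i}\Big)\le\prod_{n\ge1}\Big(1+\frac1{n^2}\Big)=\frac{\sinh\pi}{\pi}<4 .$$
Hence $\sum_{k\ge1}\mu_ku_k\le16R\mu_0\le\mu_0$, which means $\varphi(u)\le0$. ∎

To finish the proof of Theorem 1, take $m=1$ and $x_1=L-1$, which is odd. We need
$$E(L-1)=\frac{(4L-3)!!}{((2L-1)!!)^2}\ \ge\ 16(L-1)^2 .$$
For $L=8$, the left side exceeds $1506$ and the right side is $784$. When $L\ge8$ increases by one, the left side is multiplied by $(16L^2-1)/(2L+1)^2>3$, and the right side by less than $2$. This proves Theorem 1.

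## V. GENERALIZATIONS TO HIGHER RELAXATION ORDERS

### A. Main Results

Let $t_{\rm BC}(L)$ be the least order with $\mathcal F_t=\mathcal F_{\rm BC}$, and let $t_{\rm box}(L)$ be the least order with $\mathcal F_t\ne\mathcal F_{\rm box}$. Let $\ell_1,\dots,\ell_L$ be the Lagrange basis polynomials of the roots. Applying (P) to $\sigma=\sum_j(r_j-1)\ell_j^2$ gives the elementary bounds
$$L/2\le t_{\rm box}(L)\le t_{\rm BC}(L)\le L-1.$$
Define
$$\tau(L)=\frac L{\sqrt2}-2^{-11/6}L^{1/3}(\log L)^{2/3},\qquad\delta(L)=\frac{L^{1/3}\log\log L}{(\log L)^{1/3}} .$$

**Theorem 2** *As $L\to\infty$, both $t_{\rm box}(L)$ and $t_{\rm BC}(L)$ equal $\tau(L)+O(\delta(L))$.*

**Theorem 3** *We have $t_{\rm BC}(L)\le\lceil L/\sqrt2\rceil$ for every $L\ge16$. Moreover, $t_{\rm BC}(8)=5$, $t_{\rm BC}(16)=10$ and $t_{\rm BC}(32)=21$.*

Since $t_{\rm BC}(2)=1$ and $t_{\rm BC}(4)=2$, the bound $\lceil L/\sqrt2\rceil$ holds for every $4^q$-QAM with $q\ge2$. The three exact values are proved in Section VI.

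### B. Orders at Which the Equivalence Holds

For positive numbers $x_1<\dots<x_m$, write
$$\Phi(z)=E(z)\prod_{k=1}^m\Big(1-\frac{z^2}{x_k^2}\Big).$$
The following counterpart of Lemma 3 is proved in Appendix B.

**Lemma 4** *Let $L+m=2t$, $x_1\ge\frac52$, and $x_{k+1}-x_k\ge1$. Suppose that for some $b\in[\frac52,L]$, the $x_k$ exceeding $b$ are exactly the half-integers in $(b,L)$. If $|\Phi(z)|\le\frac52z^2$ on $[\frac52,b]$, then $\mathcal F_t=\mathcal F_{\rm BC}$.*

We obtain the points $x_k$ by discretizing a density $\nu:[0,L]\to[0,1]$, extended by zero. Put
$$\chi_z(x)=\log\Big|1-\frac{z^2}{x^2}\Big|,\qquad M(x)=\int_0^x\nu,\qquad V(z)=\int_0^L(1+\nu(x))\chi_z(x)\,dx .$$
Suppose that $m=M(L)$ is an integer, and choose $x_k$ with $M(x_k)=k-\frac12$. These points are at least $1$ apart. If $\nu=1$ on $[b,L]$, then those exceeding $b$ are exactly the half-integers in $(b,L)$. Appendix C proves the following estimate.

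**Lemma 5** *For these points, for $0<z<L$, and for $0<\epsilon\le\frac25$,*
$$\log|\Phi(z)|\le V(z)+\log^+\frac z{x_1}+\log\frac1\epsilon+1.4\,\epsilon z\sup_{x\le2z}\nu(x).$$

For $0<a<L$ and $b=\sqrt{L^2-a^2}$, define
$$\rho_a(x)=\frac4\pi\arcsin\frac a{\sqrt{L^2-x^2}}\quad(0\le x\le b),\qquad\rho_a(x)=2\quad(b\le x\le L).$$
Up to scaling, this is Rakhmanov's density [12]. We need two of its known properties, which are reproved in Appendix D.

**Lemma 6** *We have $\int_0^L\rho_a=2a$. The integral $\int_0^L\rho_a\chi_z$ vanishes for $0<z\le b$ and is nonnegative for $z>b$.*

The constant $1/\sqrt2$ arises because $\rho_a\ge1$ holds everywhere exactly when $a\ge L/\sqrt2$.

*Proof of the bound in Theorem 3:* Let $L\ge16$, $t=\lceil L/\sqrt2\rceil$, and $\nu=\rho_t-1$. Then $0\le\nu\le1$, $M(L)=2t-L$, and $V=0$ on $(0,b]$. Also
$$\frac t{\sqrt{L^2-25/4}}\le\frac{1/\sqrt2+1/16}{0.98}<0.8<\sin\frac{3\pi}{10}.$$
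Thus $b>\frac52$ and $\nu<\frac15$ on $[0,\frac52]$, so $x_1\ge\frac52$. For $\frac52\le z\le b$, Lemma 5 with $\epsilon=1/z$ gives
$$|\Phi(z)|\le e^{1.4}z\max\{1,z/x_1\}\le\tfrac25e^{1.4}z^2<\tfrac52z^2 .$$
Lemma 4 now applies. ∎

To reach orders below $L/\sqrt2$, we use a density that vanishes near the origin. It is constructed in Appendix E.

**Lemma 7** *Let $L$ be sufficiently large, $L^2\log L\le\alpha^3\le3L^2\log L$, and $|K|\le20$. There exist $b\in(L/2,3L/4)$ and a density $\nu$ with the following properties.*

*(a) $\nu=0$ on $[0,\alpha]$, $\nu=1$ on $[b,L]$, and $0\le\nu(x)\le\min\{1,3x^2/L^2\}$.*

*(b) $L+M(L)=\sqrt2L-\alpha^2/(2\sqrt2L)+O(1)$, and $M(L)-K$ does not depend on $K$.*

*(c) For $0<z\le b$,*
$$V(z)=\frac{2}{3L^2}\Big(\alpha^3-(\alpha^2-z^2)_+^{3/2}\Big)+2K\log^+\frac z\alpha+O(1).$$
*For $b<z\le L$, the same holds with "$\ge$" in place of "$=$".*

By (b), whenever $\alpha^3=L^2(2\log L+O(\log\log L))$ we have
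$$\tfrac12(L+M(L))=\tau(L)+O(\delta(L)).\tag{7}$$

*Proof of Theorem 2, upper bound:* Take $\alpha^3=L^2(2\log L-\log\log L)$. Choose $K\in[-3,-1]$ so that $L+M(L)$ is an even integer $2t$. Apply Lemma 5 with $\epsilon=\min\{\frac25,L^2/z^3\}$. By (a), its last term is $O(1)$ and $x_1>\alpha$. Hence, for $z\le b$,
$$\log|\Phi(z)|\le\frac{2}{3L^2}\Big(\alpha^3-(\alpha^2-z^2)_+^{3/2}\Big)-\log^+\frac z\alpha+\log^+\frac{z^3}{L^2}+O(1).\tag{8}$$
We check that $|\Phi(z)|\le\frac52z^2$ on three ranges, for large $L$.

- For $L^{2/3}\le z\le b$, (8) gives
$$|\Phi(z)|/z^2=O\big(\alpha L^{-2}e^{2\alpha^3/(3L^2)}\big)=O\big((\log L)^{-1/3}\big).$$
- For $\sqrt L\le z\le L^{2/3}$, (8) gives $\log|\Phi(z)|\le\alpha z^2/L^2+O(1)=O((\log L)^{1/3})$, while $\log z^2\ge\log L$.
- For $\frac52\le z\le\sqrt L$, (5) gives $0<\Phi(z)\le E(z)\le e^{1+o(1)}<\frac52z^2$.

Lemma 4 and (7) yield $t_{\rm BC}(L)\le t=\tau(L)+O(\delta(L))$. ∎

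### C. Orders at Which PI-SDR Collapses

The same density, discretized on the integers, supplies the points for Lemma 3. The next lemma is proved in Appendix F.

**Lemma 8** *Let $\nu$ be as in Lemma 7, and let $m=\lfloor M(L)\rfloor-3$. There are integers $x_1<\dots<x_m$ in $(\alpha,L-1]$, with $x_k\equiv k\pmod 2$ and $x_k^3\ge kL^2$, such that for each $z=x_k$,*
$$\log\Big(E(z)\prod_{i\ne k}\Big|1-\frac{z^2}{x_i^2}\Big|\Big)\ge V(z)-8\log\frac z\alpha-8\log\frac{72z^3}{L^2}.$$

*Proof of Theorem 2, lower bound:* Take $K=20$ and $\alpha^3=L^2(2\log L+18\log\log L)$. For $z=x_k$, Lemma 7(c) gives
$$V(z)\ge\tfrac43\log L+12\log\log L+40\log(z/\alpha)-O(1).$$
We also have $72z^3/L^2\le216(z/\alpha)^3\log L$. By Lemma 8, the $k$th term of $R$ is therefore
$$O\big(\alpha^2(\alpha/x_k)^6L^{-4/3}(\log L)^{-4}\big).$$
Since $(\alpha/x_k)^3\le3(\log L)/k$ and $\alpha^2=O(L^{4/3}(\log L)^{2/3})$, this term is $O(k^{-2}(\log L)^{-4/3})$. Thus $R\to0$. Lemma 3 and (7) give, for large $L$,
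$$t_{\rm box}(L)>(L+m-1)/2=\tau(L)+O(\delta(L)).$$
Together with $t_{\rm box}\le t_{\rm BC}$, this completes the proof of Theorem 2. ∎

### D. The Full Moment Hierarchy

PI-SDR uses only even powers of individual symbols. Admitting all monomials does not remove the obstruction.

For $n\ge L$, the order-$n$ Lasserre relaxation [14] of (1) uses linear functionals $\varphi$ on polynomials in $\mathbf s$ of degree at most $2n$. They satisfy $\varphi(1)=1$, are nonnegative on squares, and vanish on multiples of each $p(s_i^2)$. Its feasible pairs are $(\varphi(\mathbf s\mathbf s^T),\varphi(\mathbf s))$.

**Corollary 2** *Uniformly in $N$, the least $n$ for which all these pairs lie in $\mathcal F_{\rm BC}$ is $2\tau(L)+O(\delta(L))$.*

*Proof:* Let $t$ be the order constructed in Section V-B for Theorem 2. Substitute $u=s_i^2$ into the nonnegative polynomials $\sigma$ of Appendices A and B. This certifies $1\le S_{ii}\le r_L$ at order $n=2t$.

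Conversely, take the points of Section V-C and apply Lemma 2 with $u_0=0$. Let the $s_i$ be independent and symmetric, with $s_i^2=u_k$ having probability proportional to $\mu_k$. By independence, symmetry and Lemma 2, the expectation vanishes on all multiples of $p(s_i^2)$ of degree at most $2(L+m-1)$. It is thus feasible for every $n\le L+m-1$. By (6), it has $S_{ii}\le4R<1$. ∎

## VI. EXACT ORDERS FOR THE STANDARD QAM SIZES

The table compares the exact orders with the two-term formula.

| QAM size | 16 | 64 | 256 | 1024 | 4096 |
|---|---|---|---|---|---|
| $L$ | 2 | 4 | 8 | 16 | 32 |
| Basic order | 1 | 2 | 4 | 8 | 16 |
| $t_{\rm BC}(L)$ | 1 | 2 | 5 | 10 | 21 |
| $\tau(L)$ | 1.14 | 2.28 | 4.74 | 9.92 | 20.59 |

We now prove the three values stated in Theorem 3.

*Upper bounds.* In Lemma 4, let the $x_k$ be the $m$ largest half-integers below $L$, and let $b=L-m-\frac12$. For $z\le b$,
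$$\log\Phi(z)=\sum_{n\ge1}\frac{c_nz^{2n}}n,\qquad c_n=\sum_{j>L}(j-\tfrac12)^{-2n}-\sum_kx_k^{-2n}.$$
By convexity, the first sum in $c_n$ is at most $L^{1-2n}/(2n-1)$. This gives the bounds $c_1\le\bar c_1$ and $c_2\le\bar c_2<0$ tabulated below. Since $x_k<L<j-\frac12$, we have $c_{n+1}\le c_n/L^2$, so $c_n<0$ for all $n\ge2$. It therefore suffices to show that
$$\psi(v)=\bar c_1v+\tfrac12\bar c_2v^2-\log(5v/2)\le0\quad\text{on }[\tfrac{25}4,b^2].$$

| $L$ | $m$ | $t$ | $\bar c_1$ | $\bar c_2$ | $\psi(b^2)$ |
|---|---|---|---|---|---|
| 8 | 2 | 5 | 0.084 | $-2\cdot10^{-4}$ | $<-1.8$ |
| 16 | 4 | 10 | 0.042 | $-2\cdot10^{-5}$ | $<-0.4$ |
| 32 | 10 | 21 | 0.0171 | $-10^{-5}$ | $<-0.2$ |

In each case $\psi'$ is concave and $\psi'(b^2)>0$, so $\psi$ attains its maximum at an endpoint. Also $\psi(\frac{25}4)<-2$ in each case. This proves the upper bounds.

*Lower bounds.* For $L=8$, use Theorem 1.

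For $L=16$, take $(x_1,x_2,x_3)=(13,14,15)$ in Lemma 3. By (5), $E(13)>2\cdot10^5$, $E(14)>2\cdot10^6$ and $E(15)>4\cdot10^7$. These give $R<0.03$, so $\mathcal F_9=\mathcal F_{\rm box}$.

For $L=32$, use Lemma 2 with $m=9$, $u_0<1$, and
$$(\sqrt{u_1},\dots,\sqrt{u_9})=(42,\ 48.2,\ 50.5,\ 52.8,\ 54.9,\ 56.9,\ 58.9,\ 60.9,\ 62.9).$$
The signs alternate, so $\varphi$ is admissible of order $20$. As $u_0\uparrow1$,
$$\frac{\mu_k(u_k-1)}{\mu_0(1-u_0)}\ \longrightarrow\ w_k=\frac1{|\ell_1(u_k)|}\prod_{i\ge1,\ i\ne k}\frac{u_i-1}{|u_i-u_k|}.$$
Evaluating these rational numbers shows that $w_1,\dots,w_5$ are below $0.59$, $0.17$, $0.11$, $0.05$ and $0.01$, respectively, and that the other four are each below $0.001$. Hence $\sum_kw_k<1$, and $\varphi(u)<1$ for $u_0$ close to $1$. Thus $\mathcal F_{20}\ne\mathcal F_{\rm BC}$, which completes the proof of Theorem 3.

## VII. CONCLUSION AND DISCUSSION

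The three-way equivalence of [1] holds for 16-QAM and 64-QAM and for no larger $4^q$-QAM. From 256-QAM on, the polynomial constraints at the basic order give no lower bound on the symbol energies beyond $S_{ii}\ge0$. For large $L$ they begin to give one only near order $\tau(L)$, and soon afterwards they reproduce BC-SDR exactly. BC-SDR is therefore at least as tight as PI-SDR for every constellation size and every order, and it is a much smaller problem.

We have not obtained an exact formula for $t_{\rm BC}(L)$ valid for all $L$. The width of the transition, $t_{\rm BC}(L)-t_{\rm box}(L)$, is also known only to be $O(\delta(L))$.

## APPENDIX

### A. Proof of Lemma 1

Given a solution of (4), define $\varphi_i(u^k)=[\mathbf v_k]_i$. The Hankel matrix $[\varphi_i(u^{j+k})]_{j,k=0}^t$ is a principal submatrix of
$$\begin{bmatrix}1&\mathbf u^T\\\mathbf u&\mathbf U\end{bmatrix}\succeq\mathbf 0.$$
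So $\varphi_i$ is admissible and $S_{ii}\in\mathcal D_t$.

Conversely, given admissible $\varphi_i$ with $\varphi_i(u)=S_{ii}$, set $[\mathbf v_k]_i=\varphi_i(u^k)$. Let $\mathbf U_{jk}$ have diagonal $\mathbf v_{j+k}$ and agree with $\mathbf v_j\mathbf v_k^T$ off the diagonal. After a permutation, $\mathbf U-\mathbf u\mathbf u^T$ is block diagonal. Its blocks are Schur complements of the positive semidefinite Hankel matrices, so (4) holds.

Admissible functionals form a convex set that contains the evaluations at the roots. They remain admissible when restricted to a lower order. It remains to show that $\varphi(u)\le r_L$.

Put $G=\ell_L$ if $L$ is even, and $G=u\ell_L/r_L$ if $L$ is odd. Then $\deg G\le2t-1$, $G\le0$ for $u\le0$, and $G\ge1$ for $u\ge r_L$.

For $0\le s\le2L-1$, the number $|\prod_{j<L}(s^2-r_j)|$ is the product of the distances from $s$ to the odd integers in $[-(2L-3),2L-3]$. The $k$th smallest distance is at most $2k$, with equality for all $k$ at $s=2L-1$. Hence $|G|\le1$ on $[0,r_L]$.

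It follows that $\sigma=(r_L-u)(1-G)$ is nonnegative on $\mathbb R$. It agrees with $r_L-u$ at the roots, so (P) applies. ∎

### B. Proof of Lemma 4

Let
$$F(u)=\prod_{j=2}^L\frac{r_j-u}{r_j-1}\ \prod_{k=1}^m\frac{4x_k^2-u}{4x_k^2-1},\qquad\sigma(u)=(u-1)(1-F(u)).$$
Then $\deg\sigma=2t$, and $\sigma$ agrees with $u-1$ at the roots. By (P) and Lemma 1, it suffices to show $\sigma\ge0$. Clearly $F\ge1$ for $u\le1$, so we need $F\le1$ for $u\ge1$.

On $[1,9]$, every factor lies in $[0,1]$. On $[9,25]$, we have $F\le0$. For $u\ge4b^2$ we again have $F\le0$, because $F$ has a negative leading coefficient and all its zeros beyond $4b^2$ are double.

Finally, let $u=4z^2$ with $\frac52\le z\le b$. By (5),
$$F(4z^2)=-\frac{\Phi(z)\cos\pi z}{\pi\,\Phi(\frac12)\,(z^2-\frac14)} .$$
Since $4x_k^2\ge r_{k+2}$ and $E(\frac12)\ge1$, Wallis' product gives
$$\Phi(\tfrac12)\ge\prod_{j\ge3}(1-1/r_j)=9\pi/32.$$
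Also $z^2-\frac14\ge0.96z^2$. The denominator therefore exceeds $2.6z^2$, and $|F|<1$. ∎

### C. Proof of Lemma 5

We use the standard integral
$$\int_0^\infty\log\Big|1+\frac c{x^2}\Big|\,dx=\pi\sqrt{c_+}\qquad(c\in\mathbb R).\tag{9}$$
In particular, $\int_0^\infty\chi_z=0$. Since $-\chi_z$ is convex on $(z,\infty)$,
$$\log E(z)=-\sum_{j>L}\chi_z(j-\tfrac12)\le-\int_L^\infty\chi_z=\int_0^L\chi_z .\tag{10}$$

Let $h=\max\{\chi_z,\log\epsilon\}$. This function decreases to $\log\epsilon$ on $(0,z]$ and increases to $0$ on $[z,\infty)$. For $0<x_0\le z$, its total variation satisfies
$$\operatorname{Var}_{[x_0,\infty)}h\le2\log(z/x_0)+2\log(1/\epsilon).\tag{11}$$
Let $n(x)=\#\{k:x_k\le x\}$. Integration by parts gives
$$\sum_kh(x_k)-\int h\nu=-\int_0^\infty(n-M)\,dh .\tag{12}$$
Take $x_0=\min\{z,x_1\}$. On $(0,x_0)$ we have $n=0$ and $dh\le0$, so this interval contributes a nonpositive amount. Elsewhere $|n-M|\le\frac12$. By (11), the right side of (12) is at most $\log^+(z/x_1)+\log(1/\epsilon)$.

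The function $h-\chi_z$ is supported in $(0,2z)$. Substituting $v=1-z^2/x^2$ gives
$$\int(h-\chi_z)\,dx=z\int_0^\epsilon\log\frac\epsilon v\cdot\frac{(1-v)^{-3/2}+(1+v)^{-3/2}}2\,dv\le1.4\,\epsilon z,$$
because the last fraction is increasing in $v$ and is below $1.4$ at $v=\frac25$. Combining these estimates with (10) and $\chi_z\le h$ proves the lemma. ∎

### D. Proof of Lemma 6

With $\beta(w)=\sqrt{L^2-w^2}$, direct integration shows that
$$\rho_a(x)=\frac4\pi\int_0^a\frac{\mathbf 1_{\{x<\beta(w)\}}}{\sqrt{\beta(w)^2-x^2}}\,dw .$$
For each $\beta$, the density $\frac4\pi(\beta^2-x^2)^{-1/2}$ on $[0,\beta]$ has mass $2$. The classical formula for the logarithmic potential of the arcsine law gives
$$\int_0^\beta\frac{\chi_z(x)}{\sqrt{\beta^2-x^2}}\,dx=\pi\operatorname{arccosh}\max\{1,z/\beta\}.$$
Since $\beta(w)\ge b$ for $w\le a$, integrating over $w$ proves all the claims. ∎

### E. Proof of Lemma 7

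*1) A correction term:* For $x>0$, let
$$g(x)=x\sqrt{(x^2-\alpha^2)_+}-x^2+\frac{\alpha^2}2=\int_0^\alpha\beta\Big(1-\frac{x\,\mathbf 1_{\{x>\beta\}}}{\sqrt{x^2-\beta^2}}\Big)d\beta .$$
For $x\ge\alpha$ we have $g=-\frac12(x-\sqrt{x^2-\alpha^2})^2$, so $-\alpha^4/(2x^2)\le g\le0$. Direct integration gives $\int_0^\infty g=0$.

Substituting $w=\sqrt{x^2-\beta^2}$ and using (9), we get
$$\int_\beta^\infty\frac{x\,\chi_z(x)}{\sqrt{x^2-\beta^2}}\,dx=\int_0^\infty\log\Big|\frac{w^2+\beta^2-z^2}{w^2+\beta^2}\Big|\,dw=\pi\Big(\sqrt{(\beta^2-z^2)_+}-\beta\Big).$$
Integrating over $\beta$ then yields
$$\int_0^\infty g\chi_z=\frac\pi3\Big(\alpha^3-(\alpha^2-z^2)_+^{3/2}\Big).\tag{13}$$

*2) The parameters:* Let $\vartheta\in(0,\pi/4)$ be the solution of $\pi-4\vartheta=(\alpha/L)^2\tan\vartheta$. Put
$$a=L\sin\vartheta,\qquad b=L\cos\vartheta,\qquad\kappa=\frac{2\tan\vartheta}{\pi L^2}.$$
Since $\vartheta=\pi/4-\alpha^2/(4L^2)+O(\alpha^4/L^4)$ and $\alpha^4/L^3\to0$,
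$$2a=\sqrt2L-\frac{\alpha^2}{2\sqrt2L}+o(1),\qquad\frac{\pi\kappa}3=\frac2{3L^2}+o(\alpha^{-3}).\tag{14}$$
The function $\phi(v)=\rho_a(\sqrt v)-1$ is convex on $[0,b^2]$, being a composition of increasing convex functions. By the choice of $\vartheta$, it satisfies $\phi(0)=-\kappa\alpha^2/2$, $\phi'(0)=\kappa$ and $\phi(b^2)=1$.

*3) The density:* On $(0,\infty)$, put $\tilde\nu=(\rho_a-1)\mathbf 1_{[0,L]}+\kappa g$. On $[0,b]$,
$$\tilde\nu(x)=\big[\phi(x^2)-\phi(0)-\kappa x^2\big]+\kappa x\sqrt{(x^2-\alpha^2)_+}.\tag{15}$$
The bracket is nonnegative by convexity, and it is $O(x^4/L^4)$ for $x\le\alpha$. Define
$$\nu=0\ \text{ on }[0,\alpha],\qquad\nu=\tilde\nu+\frac K\alpha\mathbf 1_{[2\alpha,3\alpha]}\ \text{ on }(\alpha,b),\qquad\nu=1\ \text{ on }[b,L].$$

On $(\alpha,b)$, we have $0\le\tilde\nu\le\phi(x^2)\le x^2/b^2\le\min\{1,2x^2/L^2\}$. On $[2\alpha,3\alpha]$, (15) gives $\tilde\nu\ge\kappa\alpha^2$, whereas $|K|/\alpha=o(\alpha^2/L^2)$. This proves (a) for large $L$.

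The error $e=\nu-\tilde\nu-(K/\alpha)\mathbf 1_{[2\alpha,3\alpha]}$ is $O(x^4/L^4)$ on $[0,\alpha]$, zero on $(\alpha,b)$, and $O(\alpha^4L^{-2}x^{-2})$ on $[b,\infty)$. Hence $\int|e|=o(1)$, and (b) follows from Lemma 6 and (14).

Finally, $\sup|e|=O(\alpha^4/L^4)$, and $\int_0^\infty|\chi_z|=O(z)$ by scaling. So $\int e\chi_z=o(1)$ uniformly for $z\le L$. Also
$$\frac1\alpha\int_{2\alpha}^{3\alpha}\chi_z=2\log^+\frac z\alpha+O(1).$$
Property (c) now follows from Lemma 6, (13) and (14). ∎

### F. Proof of Lemma 8

*1) The points:* For $1\le k\le m$, choose $\xi_k$ with $M(\xi_k)=k$. Let $x_k$ be the least integer with $x_k\ge\xi_k$ and $x_k\equiv k\pmod 2$. Then $\alpha<\xi_k\le x_k<\xi_k+2$.

Because $\nu\le1$, the sequence $\xi_k-k$ is nondecreasing and $\xi_m\le L-3$. Thus $x_k-k$ is nondecreasing, so the $x_k$ are strictly increasing, and $x_m\le L-1$. Lemma 7(a) gives $k\le\xi_k^3/L^2\le x_k^3/L^2$. The counting function $n$ of the $x_k$ satisfies $|n-M|\le4$ everywhere, and $n=M=0$ on $[0,\alpha]$.

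*2) Separation:* Fix $z=x_k$ and put $\epsilon=L^2/(72z^3)$, so that $\epsilon<\frac34$. We claim that $|1-z^2/x_i^2|\ge\epsilon$ for $i\ne k$. This is clear if $x_i>2z$.

If $x_i\le2z$, then $\nu\le12z^2/L^2$ between $\xi_i$ and $\xi_k$, so $|\xi_i-\xi_k|\ge L^2/(12z^2)$. Hence
$$|x_i-z|\ge\max\{1,|\xi_i-\xi_k|-2\}\ge\frac{L^2}{36z^2},$$
and $|1-z^2/x_i^2|\ge|x_i-z|/(2z)\ge\epsilon$, as claimed.

*3) The estimate:* Let $h=\max\{\chi_z,\log\epsilon\}$. Then $h(x_k)=\log\epsilon$, and $h(x_i)=\chi_z(x_i)$ for $i\ne k$. Using (12), (11) with $x_0=\alpha$, and $h\ge\chi_z$, we obtain
$$\sum_{i\ne k}\chi_z(x_i)=\sum_ih(x_i)+\log\frac1\epsilon\ \ge\ \int\chi_z\nu-8\log\frac z\alpha-7\log\frac1\epsilon .$$
Since $-\chi_z$ is positive and decreasing on $[L,\infty)$, (9) gives
$$\log E(z)\ge-\int_{L+1/2}^\infty\chi_z\ \ge\ \int_0^L\chi_z+\log\Big(1-\frac{z^2}{L^2}\Big).$$
If $z\le L/2$, then $1-z^2/L^2\ge\frac34>\epsilon$. If $L/2<z\le L-1$, then $1-z^2/L^2\ge1/L>\epsilon$. The last logarithm is therefore at least $\log\epsilon$. Adding the two estimates proves the lemma. ∎
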